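\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cl}{\mathit{cl}}
\newcommand{\obs}{\mathit{obs}}
\newcommand{\chain}{\mathit{chain}}
\newcommand{\Act}{\mathsf{Act}}
\newcommand{\Sep}{\mathsf{Sep}}
\newcommand{\Rel}{\mathsf{Rel}}

\title{Exact Strong Control Closures and Slices\\ of Recursive Programs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute strong control closures of recursive programs with exceptions, halts, and infinite loops. The closure is taken in the infinite graph obtained by inlining all calls, so it is fully context-sensitive. In this graph, deciding non-termination sensitive control dependence or decisive order dependence is PSPACE-complete. Nevertheless, we find the statements of the closure in time $O(m\log k)$, where $m$ is the size of the program and $k\ge2$ bounds the number of exits of a procedure. For an arbitrary pushdown system, we construct a finite automaton for the closure in polynomial time. Finally, we add data dependence and compute the least non-termination sensitive slice of a recursive program in polynomial time. The time is $O(m\log m)$ when the numbers of exits and of variables in scope are bounded.
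\end{abstract}

\section{Introduction}

A program slicer has to keep every branch that decides whether the statements of interest are executed, or in which order. If the slice is to preserve non-termination, the right notion is the \emph{strong control closure} of Danicic et al.~\cite{Danicic}. On a finite control flow graph, this closure can be obtained from two relations of Ranganath et al.~\cite{Ranganath}: \emph{non-termination sensitive control dependence} (NTSCD) and \emph{decisive order dependence} (DOD). Chalupa, Kla\v{s}ka, Strej\v{c}ek, and Tomovi\v{c}~\cite{Chalupa} compute NTSCD in quadratic time, and DOD and the closure in cubic time.

These algorithms see one procedure at a time. A call, however, may halt, run forever, or throw an exception, and the effect of a branch may depend on the whole call stack. In Figure~\ref{fig:example}, suppose that we are interested in statement $w$. When \texttt{check} is called from $u_1$, both outcomes of $p$ lead to $u_2$, so $p$ is irrelevant. When it is called from $u_2$, the same branch decides whether $w$ is ever reached.

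\begin{figure}[ht]
\centering
\begin{minipage}{0.75\textwidth}
\begin{verbatim}
check:  p:  if (...) return; else throw;

main:   u1: try { check(); } catch { skip; }
        u2: try { check(); } catch { loop forever; }
        w:  print(...);
\end{verbatim}
\end{minipage}
\caption{The branch $p$ matters for $w$ in only one calling context.}
\label{fig:example}
\end{figure}

The exact answer is easy to define: inline all calls and take the closure in the resulting graph. This graph can be exponentially large without recursion, and it is infinite with recursion. In this paper, we show that the exact answer can still be computed in almost linear time. The computation has to avoid NTSCD and DOD, because both relations become PSPACE-complete. We instead ask which exits of a procedure are followed by the same next node of the closure. This question turns out to behave like the equivalence of states of a deterministic automaton, whereas NTSCD behaves like the universality of a nondeterministic one.

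Section~\ref{sec:prelim} defines closures and programs. Section~\ref{sec:hard} proves the hardness of NTSCD and DOD. Section~\ref{sec:closure} develops the algorithm for closures of programs, and Section~\ref{sec:pds} treats arbitrary pushdown systems. Section~\ref{sec:slices} adds data dependence, and Section~\ref{sec:conclusion} concludes.

\subsection{Contributions}

Let $m$ be the size of the program, let $k\ge2$ bound the number of exits of a procedure, and let $d\ge1$ bound the number of variables visible in a procedure. All our algorithms are deterministic. As usual, branch conditions are not interpreted, so exactness refers to the inlined graph.
\begin{enumerate}
\item The statements that belong to the strong control closure in some calling context can be computed in time $O(m\log k)$ (Theorem~\ref{thm:closure}). This is linear when every procedure has, say, one normal and one exceptional exit.
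\item For an arbitrary pushdown system, a finite automaton recognizing the strong control closure can be built in polynomial time (Theorem~\ref{thm:pds}).
\item The least strong slice of a recursive program, which is closed under both control and data dependence, can be computed in time $O(md(k\log m+kd+d^2))$ (Theorem~\ref{thm:slice}). The least weak slice can be computed with an extra factor $2^k$ (Corollary~\ref{cor:weak}).
\item Deciding NTSCD or DOD in recursive programs is PSPACE-complete (Theorem~\ref{thm:hard}).
\end{enumerate}

\subsection{Related Work}

Ferrante et al.~\cite{Ferrante} defined control dependence for a procedure with a unique exit. Ranganath et al.~\cite{Ranganath} removed that assumption, and Danicic et al.~\cite{Danicic} unified the resulting notions as weak and strong control closures. Faster algorithms for finite graphs were given by Chalupa et al.~\cite{Chalupa}, Masud~\cite{Masud}, and Hecker et al.~\cite{Hecker}. The forest structure of non-termination sensitive postdominance, a form of which is our Lemma~\ref{lem:chain}, appears in~\cite{Hecker}.

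Sinha et al.~\cite{Sinha} defined interprocedural control dependence on the inlined flow graph, and we follow their viewpoint. Ezick et al.~\cite{Ezick} computed interprocedural postdominance and control dependence, and Yao~\cite{Yao} recently studied the size of interprocedural dominance. These works concern classical dominance. Closest to our subject, Masud and Lisper~\cite{MasudLisper} gave an algorithm for interprocedural \emph{weak} control closure. We know of no earlier polynomial algorithm for the exact context-sensitive strong closure.

Context-sensitive slicing goes back to Horwitz et al.~\cite{HRB}. We use their summary edges and their two phases, with summaries computed as by Reps et al.~\cite{RHSR}. Allen and Horwitz~\cite{AllenHorwitz} extended their dependence graph to exceptions. Aung et al.~\cite{Aung} represented slices of the unrolled dependence graph by automata. In these works the control dependence edges are fixed in advance, while our slices are the least control-closed sets of the inlined program itself.

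We also use the interval partition of Allen and Cocke~\cite{AllenCocke}, Hopcroft's partition refinement~\cite{Hopcroft}, and standard pushdown reachability~\cite{BEM,EKS}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Control closures}

Graphs $G=(V,E)$ are directed and possibly infinite, and each node has finitely many successors. A path is \emph{maximal} if it is infinite or ends in a node without successors.

\begin{definition}[Strong control closure]
A set $S\subseteq V$ is \emph{strongly closed} if, for every node $v$, either no path from $v$ meets $S$, or all maximal paths from $v$ meet $S$ and have the same first node in $S$. We denote this first node by $\obs_S(v)$, and we put $\obs_S(v)=\bot$ in the former case. We also put $\obs_S(\bot)=\bot$. The \emph{strong control closure} $\cl(U)$ of a \emph{criterion} $U\subseteq V$ is the least strongly closed superset of $U$.
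\end{definition}

In~\cite{Chalupa,Danicic}, the condition is imposed only on nodes reachable from $S$. This makes no difference under the usual assumption that $U$ contains a start node from which all nodes are reachable.

Fix a criterion $U$. A node is \emph{live} if it can reach $U$, and \emph{dead} otherwise. A \emph{$U$-path} is a path that either ends at its first node in $U$, or is maximal and avoids $U$. A node is \emph{inevitable} from $v$ if it lies on every $U$-path from $v$. This relation is reflexive and transitive. Unless stated otherwise, $\obs$ means $\obs_{\cl(U)}$.

\begin{lemma}\label{lem:chain}
\begin{enumerate}
\item[(a)] The nodes inevitable from a live node $v$ form a finite sequence $\chain(v)=v_0\dots v_j$ with $v_0=v$. Their first occurrences have this order on every $U$-path from $v$, and $\chain(v_i)=v_i\dots v_j$.
\item[(b)] The closure $\cl(U)$ exists and consists of the live nodes $v$ with $\chain(v)=v$. For every live $v$, the node $\obs(v)$ is the last node of $\chain(v)$.
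\item[(c)] A node $v\notin U$ is in $\cl(U)$ if and only if two of its successors have different values of $\obs$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Order the inevitable nodes along a fixed shortest path from $v$ to $U$, and let $i<l$. If a $U$-path from $v_i$ avoided $v_l$, we could prepend the fixed path up to $v_i$ and avoid $v_l$ from $v$. So $v_l$ is inevitable from $v_i$. The fixed path from $v_l$ onwards avoids $v_i$. Hence $v_i$ is not inevitable from $v_l$, and no $U$-path from $v$ reaches $v_l$ before $v_i$. Transitivity gives the rest.

(b) Let $C\supseteq U$ be the described set. A dead node cannot reach $C$. A maximal path from a live $v$ contains $v_j\in C$. If its first node $z$ in $C$ were different from $v_j$, then $v_j$ would be inevitable from $z$, contrary to $z\in C$. So $C$ is strongly closed and $\obs_C(v)=v_j$. Now let $S\supseteq U$ be strongly closed and let $v\notin S$ be live. Then $\obs_S(v)\ne v$ is inevitable from $v$, so $v\notin C$.

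(c) If $v\notin\cl(U)$, all successors have the value $\obs(v)$. Conversely, let $v$ be live and let all successors have the value $c$. Then $c$ occurs after the first step of every $U$-path from $v$. A shortest path to $U$ does not return to $v$, so $c\ne v$ and $v\notin\cl(U)$.
\end{proof}

We let $\chain(v)$ be empty for dead $v$ and for $v=\bot$. For finite graphs we need a subroutine, which runs the coloring procedure of~\cite{Chalupa} in the manner of the interval partition~\cite{AllenCocke}.

\begin{lemma}\label{lem:finite}
In a finite graph, $\cl(U)$ and $\obs$ can be computed in time $O(|V|+|E|)$.
\end{lemma}

\begin{proof}
For $z\in\cl(U)$, the class $\obs^{-1}(z)$ consists of the nodes from which $z$ is inevitable. It is the least set that contains $z$ and every node outside $U$ that has successors, all of them in the set. With successor counters, the class is found in time proportional to its size plus the number of edges ending in it. A predecessor of the class that is not in the class belongs to $\cl(U)$, since otherwise its value of $\obs$ would be $z$. We start with the nodes of $U$ and process each newly discovered closure node once. By induction on the distance to $U$, every live node is put into its class.
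\end{proof}

\subsection{Programs}

Our programs are recursive state machines~\cite{Alur} with one entry per procedure. Different exits model a normal return and different exceptions.

\begin{definition}[Program]
A \emph{program} is a finite set of \emph{procedures} with disjoint finite sets of nodes. A procedure $P$ has three kinds of nodes.
\begin{itemize}
\item An \emph{ordinary node} has a possibly empty set of successors in $P$.
\item An \emph{exit} has no successors. The set of exits is $X_P$.
\item A \emph{call} $u$ has a callee $P'$ and, for each $x\in X_{P'}$, a \emph{return node} $r_u(x)$ in $P$. Its successors are its return nodes.
\end{itemize}
One ordinary node without predecessors is the \emph{entry} $e_P$. One procedure, \emph{main}, has no exits and is never called. The size $m$ counts the nodes, the edges, and the pairs $(u,x)$.
\end{definition}

The empty word $\varepsilon$ is the \emph{context} of main. If $\sigma$ is a context of $P$ and $u$ is a call in $P$, then $\sigma u$ is a context of the callee. The \emph{inlined graph} $G$ consists of the \emph{configurations} $(\sigma,v)$, where $\sigma$ is a context of the procedure containing $v$. Its edges are
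\[
(\sigma,v)\to(\sigma,v'),\qquad
(\sigma,u)\to(\sigma u,e_{P'}),\qquad
(\sigma u,x)\to(\sigma,r_u(x)),
\]
for ordinary nodes $v$ with a successor $v'$, calls $u$ with callee $P'$, and exits $x\in X_{P'}$. The criterion is given by a set $W$ of ordinary nodes, and it is $U=\{(\sigma,w)\mid w\in W\}$.

The \emph{activation} of $\sigma$ is the set of configurations whose context has the prefix $\sigma$. We assume that every procedure $P$ has a context, and that every $(\sigma,v)$ is reachable from $(\sigma,e_P)$ within the activation. One linear-time search removes all other nodes: it visits a callee's entry after the call, and it visits $r_u(x)$ once it has visited both $u$ and $x$.

In a context $\sigma$, the \emph{cell} of a call $u$ consists of $(\sigma,u)$ and the activation of $\sigma u$. The cell of any other node $v$ is $\{(\sigma,v)\}$. The cell of $v$ can be entered only at $(\sigma,v)$, and all of it is reachable from there within the cell. A node is \emph{marked} if its cell meets $U$. The set $M_P$ of marked nodes does not depend on $\sigma$, and a search of the call graph finds it.

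A procedure is \emph{divergent} if some maximal path from its entry never leaves the activation. The \emph{local graph} $H_P$ is the successor graph of $P$ with a self-loop added to each call of a divergent procedure. The non-divergent procedures form the least set containing every procedure whose successor graph is acyclic, whose only sinks are exits, and whose callees all belong to the set. Hence all local graphs can be built in time $O(m)$.

\section{Non-termination sensitive control dependence and DOD}\label{sec:hard}

We first show that the route to closures taken in~\cite{Chalupa} is blocked for programs.

\begin{definition}[NTSCD and DOD~\cite{Ranganath}]
Let $p$ be a node with exactly two successors. A node $a$ is \emph{NTSCD on $p$} if it lies on all maximal paths from exactly one of the successors. Distinct nodes $a,b\ne p$ are \emph{DOD on $p$} if both lie on all maximal paths from $p$, the node $a$ comes first on all maximal paths from one successor, and $b$ comes first on all maximal paths from the other.
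\end{definition}

\begin{theorem}\label{thm:hard}
Given a program, an ordinary node $p$, and ordinary nodes $a,b$ of main, the following problems are PSPACE-complete.
\begin{enumerate}
\item Is $(\varepsilon,a)$ NTSCD on $(\sigma,p)$ for some $\sigma$?
\item Are $(\varepsilon,a),(\varepsilon,b)$ DOD on $(\sigma,p)$ for some $\sigma$?
\end{enumerate}
\end{theorem}

\begin{proof}
Non-universality of a nondeterministic automaton $(Q,\{0,1\},\Delta,q_0,F)$ is PSPACE-complete~\cite{MS}. We may assume that all sets $\Delta(q,i)$ are nonempty. We build a procedure $R$ with exits $x_*$ and $x_q$ for $q\in Q$. Its entry has the successors $p,u_0,u_1$. The successors of $p$ are $x_{q_0}$ and $x_*$. Each $u_i$ calls $R$. The return node $r_{u_i}(x_*)$ is $x_*$, and $r_{u_i}(x_q)$ is an ordinary node with the successors $x_{q'}$ for $q'\in\Delta(q,i)$. Main calls $R$ once, at a node $u$. This call returns to $a$ from the exits $x_q$ with $q\notin F$, and to $b$ from all other exits.

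Consider the context $\sigma=uu_{i_n}\dots u_{i_1}$. The only path from $(\sigma,x_*)$ returns to main at $b$. The paths from $(\sigma,x_{q_0})$ follow the runs on $i_1\dots i_n$. They all return to main, and they all return at $a$ exactly when this word is rejected. For the first problem, give $a$ and $b$ no successors. For the second, add the edges $a\to b$ and $b\to a$. In both cases, the dependence holds in $\sigma$ exactly when the word is rejected. Removing unreachable nodes, or replacing wide branches by binary trees, does not affect this.

For membership, guess $\sigma$ from the innermost call outwards. For each successor of $p$, store the set of nodes at which paths first arrive in the current context, and a bit saying whether some maximal path never arrives. These data are updated by a search of the local graph. Once we reach main, they determine the answer by searches of its local graph. The space used is polynomial, and Savitch's theorem applies.
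\end{proof}

\section{Strong control closure of programs}\label{sec:closure}

\begin{theorem}\label{thm:closure}
The set of nodes $v$ such that $(\sigma,v)\in\cl(U)$ for some $\sigma$ can be computed in time $O(m\log k)$.
\end{theorem}

\subsection{Crucial observations}

We want to describe the closure inside an activation by a small amount of information about its context. The obstacle is that a path may leave the activation and enter it again before it meets the closure. The next lemma handles this in an arbitrary graph $G$ with a criterion $U$.

\begin{definition}[Region]
A \emph{region} is a set $A\subseteq V$ with \emph{exits} $X\subseteq A$ and \emph{entries} $I\subseteq A$ such that
\begin{itemize}
\item every edge leaving $A$ starts in $X$, and
\item every edge from $(V\setminus A)\cup X$ into $A$ ends in $I\cup X$.
\end{itemize}
Let $G_A$ be the subgraph induced by $A$, without the edges starting in $X$. Let $K$ be the closure of $(U\cap A)\cup X$ in $G_A$, and let $\rho$ be the function $\obs_K$ of $G_A$. The \emph{terminals} are the elements of
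\[
X\cup\rho(I)\cup(U\cap A)\cup\{\bot\}.
\]
For $z\in K\setminus(U\cup X)$, let $T^+(z)$ be the set of first terminals after the initial node on the maximal paths of $G_A$ from $z$. A path without such a terminal contributes $\bot$. Put $T(z)=\{z\}$ for terminals and $T(z)=T^+(z)$ for the other nodes of $K$.
\end{definition}

All these objects are determined by the region alone. The function $\obs$ below is that of the whole graph.

\begin{lemma}\label{lem:region}
Every region has the following properties.
\begin{enumerate}
\item[(a)] $\obs(v)=\obs(\rho(v))$ for all $v\in A$, and $\cl(U)\cap A\subseteq K$.
\item[(b)] If $v\in(V\setminus A)\cup K$ and $\obs(v)\in A\setminus\{v\}$, then $\obs(v)\in X\cup\rho(I)$.
\item[(c)] A node $z\in K\setminus(U\cup X)$ is outside $\cl(U)$ if and only if $\obs$ is constant on $T^+(z)$. The constant is then $\obs(z)$.
\item[(d)] For distinct $a,b\in K\cup\{\bot\}$, we have $\obs(a)=\obs(b)$ if and only if $\obs$ is constant on $T(a)\cup T(b)$.
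\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $\rho(v)=\bot$, then $v$ is dead. Otherwise, every $U$-path from $v$ begins with a $((U\cap A)\cup X)$-path of $G_A$, so $\rho(v)$ is inevitable from $v$. Both claims follow from Lemma~\ref{lem:chain}.

(b) Let $c=\obs(v)$ and assume $c\notin X$. Let $B$ be the set of nodes that occur before the first $c$ on paths from $v$. The set $B$ avoids $U$ and contains no infinite path. Each of its nodes has successors, all in $B\cup\{c\}$.

The set $B$ contains a node of $(V\setminus A)\cup X$. Otherwise $v\in K$ and $c$ would be inevitable from $v$ in $G_A$, which is impossible. As $B$ contains no infinite path, we can choose such a node from which no further such node is reachable within $B$. Let $i$ be one of its successors. Then $i\in A\setminus X$, so $i\in I$. All maximal paths from $i$ stay in $A\setminus X$ until they reach $c$. Hence $c$ is inevitable from $i$ in $G_A$. Since $c\in K$ by (a), we get $c=\rho(i)$.

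(c) ($\Longrightarrow$) If $z$ is dead, then $\obs$ is $\bot$ on $T^+(z)$. Otherwise, let $c=\obs(z)\ne z$. By (b), $c$ is a terminal or lies outside $A$. So every maximal path from $z$ reaches a terminal after its first step and no later than $c$. The first such terminal has the value $c$.

($\Longleftarrow$) Every path from $z$ to $U$ meets $T^+(z)$. So if the constant is $\bot$, then $z$ is dead. If the constant is a node $c$, then $\bot\notin T^+(z)$, and every $U$-path from $z$ contains $c$ after its first step. A shortest path to $U$ shows that $c\ne z$. Hence $z\notin\cl(U)$ and $\obs(z)=c$.

(d) If $\obs$ is constant on $T(a)\cup T(b)$, apply (c). Conversely, let $\obs(a)=\obs(b)$. If $a$ is not a terminal, then $a\notin\cl(U)$, because $\obs(b)=a$ would contradict (b). So $\obs$ equals $\obs(a)$ on $T(a)$ by (c). This is trivially true for a terminal as well, and the same argument applies to $b$.
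\end{proof}

To apply the lemma to programs, we contract cells. For a context $\sigma$ of $P$, let $G^\sigma$ be the inlined graph in which the activation of $\sigma$ is replaced by $H_P$. Let $\pi$ map each cell of $\sigma$ to its node of $P$ and fix all other configurations.

\begin{lemma}\label{lem:contract}
\begin{enumerate}
\item[(a)] If $S$ is strongly closed in $G$, then $\pi(S)$ is strongly closed in $G^\sigma$. For a node $v$ of $P$, put $y=\obs_{\pi(S)}(v)$. Then $\obs_S(\sigma,v)=\bot$ if $y=\bot$. Otherwise, $\obs_S(\sigma,v)$ is an element of $\pi^{-1}(y)$ that depends only on $y$.
\item[(b)] $\pi(\cl(U))=\cl(\pi(U))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\hat y$ be the configuration at which $\pi^{-1}(y)$ is entered. Paths of $G$ project to $G^\sigma$, and paths from $y$ lift to paths from $\hat y$. Both operations can be made to preserve maximality: staying inside a call corresponds to repeating its self-loop forever. A path ending in $\pi(S)$ has a lift that continues within the last cell to $S$.

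(a) If $v$ cannot reach $\pi(S)$, then $\hat v$ cannot reach $S$. Otherwise $\hat v$ reaches $S$; let $c=\obs_S(\hat v)$. By lifting, every maximal path from $v$ meets $\pi(S)$. Its first node $y$ in $\pi(S)$ satisfies $y=\pi(c)$ and $c=\obs_S(\hat y)$. This holds for all nodes $v$ of $G^\sigma$.

(b) The inclusion $\supseteq$ follows from (a). Let $c\in\cl(U)$ and suppose that $\pi(c)\notin\cl(\pi(U))$. As $\pi(c)$ is live, some $y\ne\pi(c)$ is inevitable from it. By projection, $\hat y\ne c$ is inevitable from $c$, a contradiction.
\end{proof}

In $G^\sigma$, the nodes of $P$ form a region with exits $X_P$ and entry $e_P$. For main, we take no entry. The graph of the region is $H_P$, and its part of the criterion is $M_P$. Therefore $K=K_P$, $\rho$, the terminals, and the sets $T^+(z)$ \emph{do not depend on $\sigma$}. Put
\[
h_P=\rho(e_P),\qquad J_P=X_P\cup\{h_P,\bot\},
\]
except that $J_{\mathrm{main}}=\{\bot\}$. The terminals of $P$ are $J_P\cup M_P$. Each procedure has its own copy of $\bot$, and $\obs(\sigma,\bot)=\bot$.

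For a call $u$ in $P$ with callee $P'$, and for $t\in J_{P'}$, define $\delta(t,u)\in K_P\cup\{\bot\}$ by
\[
\delta(t,u)=
\begin{cases}
\bot & \text{if } t=\bot,\\
\rho(r_u(t)) & \text{if } t\in X_{P'},\\
\rho(u) & \text{otherwise, that is, for } t=h_{P'}.
\end{cases}
\]
Configurations at calls and exits are outside $U$ and have one successor, so they share its value of $\obs$. With Lemma~\ref{lem:region}(a), this gives
\begin{equation}\label{eq:step}
\obs(\sigma u,t)=\obs(\sigma,\delta(t,u)).
\end{equation}

The sets $T(z)$ are too large to list, so we represent them by a graph. Call the nodes of $K_P$ that are not terminals \emph{inner}. The graph $R_P$ consists of the inner nodes and the terminals. It has an edge $z\to\rho(v)$ for every edge $z\to v$ of $H_P$ with inner $z$.

If $h_P$ is a terminal in $K_P\setminus(M_P\cup X_P)$, we must still decide whether it is in the closure. In this case we add an inner copy $h_P^\circ$. It has an edge to $\rho(v)$ for each successor $v$ of $h_P$, it has no incoming edges, and we put $T(h_P^\circ)=T^+(h_P)$. Finally, we add an edge $z\to\bot$ whenever an infinite path of inner nodes starts in $z$.

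By the definition of $\rho$, the set $T(z)$ is exactly the set of terminals reachable from $z$ in $R_P$. For every node $z$ of $R_P$, we fix one element $\tau(z)\in T(z)$.

Call an inner node \emph{hot} if its cell meets $\cl(U)$ in some context; for $h_P^\circ$ we use the cell of $h_P$. For $a,b\in K_P\cup\{\bot\}$, write $a\approx b$ if $\obs(\sigma,a)=\obs(\sigma,b)$ in all contexts $\sigma$ of $P$.

\begin{lemma}\label{lem:approx}
\begin{enumerate}
\item[(a)] An inner node $z$ is hot if and only if $T(z)$ is not contained in one class of $\approx$.
\item[(b)] If $a\approx b$, then $\tau(a)\approx\tau(b)$.
\item[(c)] Each hot node of $K_P$, and each terminal outside $J_P$, is alone in its class.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:contract}, we can work in the graphs $G^\sigma$. Part (a) is Lemma~\ref{lem:region}(c). If $a\approx b$ and $a\ne b$, then $T(a)\cup T(b)$ lies in one class by Lemma~\ref{lem:region}(d). This proves (b), and with (a) it proves (c) for hot nodes. A terminal $y\notin J_P$ is marked, so it is its own value of $\obs$ in $G^\sigma$. No other element of $K_P$ has this value, by Lemma~\ref{lem:region}(b).
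\end{proof}

\subsection{Pseudocode and complexity}

Algorithm~\ref{alg:closure} keeps a partition of the terminals of each procedure into \emph{blocks}. It refines them as in the minimization of a deterministic automaton with the transitions $t\mapsto\tau(\delta(t,u))$. At the same time, it colors an inner node red once the node reaches two different blocks. A red node causes further splits in the callees.

\begin{algorithm}[t]
\caption{Strong control closure of a program}
\label{alg:closure}
\begin{algorithmic}[1]
\Procedure{split}{$Y$}
  \For{each block $B$ with $B\cap Y\ne\emptyset$ and $B\setminus Y\ne\emptyset$}
    \State replace $B$ by these two parts
    \State put a copy of the smaller part into $\mathit{workbag}$
  \EndFor
\EndProcedure
\Statex
\Procedure{color}{$z$} \Comment{$z$ is an inner node of $R_P$}
  \If{$z$ is not red}
    \State make $z$ red
    \State \textbf{for} each call $u$ in $P$ \textbf{do} \Call{split}{$\{t\mid\delta(t,u)=z\}$}
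    \State \textbf{for} each predecessor $a$ of $z$ in $R_P$ \textbf{do} \Call{color}{$a$}
  \EndIf
\EndProcedure
\Statex
\State compute $\rho$, $\delta$, $\tau$, and all graphs $R_P$
\For{each procedure $P$}
  \State create the block $J_P$
  \State for each $y\in M_P\setminus J_P$, create the block $\{y\}$ and put it into $\mathit{workbag}$
\EndFor
\While{$\mathit{workbag}\ne\emptyset$}
  \State pop a set $B$, consisting of terminals of some procedure $P$
  \State \textbf{for} each call $u$ in $P$ \textbf{do} \Call{split}{$\{t\mid\tau(\delta(t,u))\in B\}$}
  \For{each edge $(a,b)$ of $R_P$ with exactly one of $\tau(a),\tau(b)$ in $B$}
    \State \Call{color}{$a$}
  \EndFor
\EndWhile
\State \Return $W$ and all red ordinary nodes, reading $h_P^\circ$ as $h_P$
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:red}
When the algorithm stops, an inner node is red if and only if it is hot.
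\end{lemma}

\begin{proof}
($\Longrightarrow$) We show by induction on the run that red nodes are hot, and that no block and no set in the workbag separates equivalent terminals. This holds initially by Lemma~\ref{lem:approx}(c).

Let $s\approx t$ be elements of $J_{P'}$, where $P'$ is the callee of $u$. Then $\delta(s,u)\approx\delta(t,u)$ by~\eqref{eq:step}. By Lemma~\ref{lem:approx}(b) and (c), neither kind of set passed to \textsc{split} separates $s$ from $t$.

If the main loop colors $a$ because of an edge $(a,b)$, then $\tau(a)$ and $\tau(b)$ are inequivalent elements of $T(a)$. So $a$ is hot. A predecessor $a$ of a hot node $z$ is hot because $T(a)\supseteq T(z)$.

($\Longleftarrow$) Two terminals of a procedure that lie in different final blocks are separated by a set that has passed through the workbag. Let $z$ be a node of $R_P$ that is not red. No node reachable from $z$ is red, so the block of $\tau$ does not change along paths from $z$. Thus $T(z)$ lies in one block.

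We prove by induction on $|\sigma|$ that terminals $s,t$ in one final block satisfy $\obs(\sigma,s)=\obs(\sigma,t)$. The blocks of main are singletons. For a context $\sigma u$ and $s\ne t$, put $a=\delta(s,u)$ and $b=\delta(t,u)$. By~\eqref{eq:step}, it suffices to show $\obs(\sigma,a)=\obs(\sigma,b)$, and we may assume $a\ne b$.

Since $s$ and $t$ were never split, neither $a$ nor $b$ is red, and $\tau(a),\tau(b)$ are in one block. So $T(a)\cup T(b)$ lies in one block. The induction hypothesis and Lemma~\ref{lem:region}(d) give the required equality.

Hence every block lies in a class of $\approx$. By Lemma~\ref{lem:approx}(a), a node that is not red is not hot.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closure}]
By Lemma~\ref{lem:chain}(c), only ordinary nodes occur in $\cl(U)$. By Lemma~\ref{lem:region}(a), they belong to the sets $K_P$. Each ordinary node of $K_P\setminus W$ is inner or has an inner copy, so Lemma~\ref{lem:red} proves correctness.

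Lemma~\ref{lem:finite} gives $\rho$ in time $O(m)$. The nodes of $R_P$ that start infinite paths are found by repeatedly deleting sinks, and $\tau$ is found by a backward search from the terminals. There are $O(m)$ edges in the graphs $R_P$, and $O(m)$ pairs $(t,u)$ on which $\delta$ is defined.

We store each edge $(a,b)$ at $\tau(a)$ and $\tau(b)$. We store each pair $(t,u)$ at $\delta(t,u)$ and $\tau(\delta(t,u))$. The loops over calls and edges scan only these lists and group the pairs by $u$, so empty arguments of \textsc{split} cost nothing. With linked lists for blocks, $\textsc{split}(Y)$ takes time $O(|Y|)$, including the copy.

Each node becomes red at most once, so the work done on newly red nodes totals $O(m)$. Processing a set $B$ takes time proportional to $|B|$ plus the lengths of the lists stored at its elements. An initial block has at most $k+2$ elements. Whenever a split puts a terminal into the workbag, the size of its block is at least halved. So each list is scanned $O(\log k)$ times.
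\end{proof}

The logarithmic factor has a familiar source. Apply the construction of Theorem~\ref{thm:hard} for NTSCD to a deterministic automaton, put $W=\{a\}$, and use one branching node for each of several given pairs of states. Such a node is in the closure exactly when its two states are inequivalent. A linear algorithm for unbounded $k$ would therefore test $n$ pairs of states of an $n$-state binary automaton in time $O(n)$, where Hopcroft's algorithm takes $O(n\log n)$.

\section{Strong control closure of pushdown systems}\label{sec:pds}

Once a program is refined by finite data, its procedures have several entries, and calls can no longer be contracted. Lemma~\ref{lem:region} still applies.

A \emph{pushdown system} has a finite set $Q$ of states, a finite stack alphabet $\Gamma$, and rules $(\gamma,q)\to(w,q')$ with $|w|\le2$. Its graph has the nodes $V=\Gamma^*\times Q$. Each rule gives the edges $(\sigma\gamma,q)\to(\sigma w,q')$ for all $\sigma\in\Gamma^*$. A set $W\subseteq\Gamma\times Q$ defines the criterion $U=\{(\sigma\gamma,q)\mid(\gamma,q)\in W\}$.

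\begin{theorem}\label{thm:pds}
A nondeterministic finite automaton recognizing $\cl(U)$ can be constructed in polynomial time. It reads the state and then the stack from top to bottom.
\end{theorem}

Given a configuration, one can decide in polynomial time whether it starts an infinite path, and whether it reaches a given state with a given top symbol or with an empty stack~\cite{BEM}. We need these tests when $U$ and an explicit finite list of configurations are made sinks. As in~\cite{EKS}, we annotate each stack symbol with the word below it if that word is a prefix of a listed stack, and with a default value otherwise. The listed configurations are then recognized by their state and top symbol, or by their empty stack.

Thus, from any explicit configuration, we can find in polynomial time which listed configurations can be reached first. We can also decide whether an unlisted element of $U$ can be reached first, and whether some maximal path avoids all these configurations. We call these \emph{basic queries}.

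\begin{proof}[Proof of Theorem~\ref{thm:pds}]
For $c=(w,q)$, put $\sigma c=(\sigma w,q)$ and call $|w|$ the \emph{height} of $c$. Put $\sigma\bot=\bot$. Let $X$ and $I$ be the sets of configurations of height $0$ and $1$. Let $V_j$ consist of $\bot$ and the configurations of height at most $j$.

For each $\sigma$, the set $\sigma V$ is a region with exits $\sigma X$ and entries $\sigma I$. Under $c\mapsto\sigma c$, the graph of this region is a copy of $G$, and its set $K$ is a copy of $\cl(U\cup X)$. So all these regions share the same $\rho$ and $T$, which we regard as defined in $G$. The terminals are $J\cup U$, where $J=\rho(V_1)$.

\emph{Computing $\rho$ on $V_2$.} We claim that if $c\in V_2$ and the stack of $\rho(c)$ has the bottom symbol $\gamma$, then $\rho(c)\in\gamma J$. Apply Lemma~\ref{lem:region} to the region $\gamma V$ and the criterion $U\cup X$. The global function $\obs$ of the lemma is then $\rho$, and its local function is $\gamma c'\mapsto\gamma\rho(c')$. If $c\notin\gamma V$, the claim is part (b). If $c=\gamma c'$, then $c'\in V_1$, and $\rho(c)=\rho(\gamma\rho(c'))$ by part (a). This is either $\gamma\rho(c')\in\gamma J$, or it lies in $\gamma J$ by part (b).

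So if a height $j\ge2$ occurs in $\rho(I)$, then so does $j-1$. All heights in $J$ are therefore at most $|I|$, and all heights in $\rho(V_2)$ are at most $|I|+1$.

We compute $\rho$ in rounds $j=0,\dots,|I|+1$, starting with the candidate set $Z_0=X$. For $c\in V_2$, let $\rho_j(c)$ be the last element of $Z_j$ on $\chain(c)$, if there is one. Here chains refer to the criterion $U\cup X$, and basic queries decide membership and order on them. Let $Z_{j+1}$ consist of $X$ and all $\gamma\rho_j(c)$. By the claim and induction, $\rho_j(c)=\rho(c)$ whenever $\rho(c)$ has height at most $j$. Each $Z_j$ has at most $|X|+|\Gamma||V_2|$ elements, of height at most $j$. So we obtain $\rho$ on $V_2$ in polynomial time.

For each $z\in\rho(V_2)$, further basic queries give $T(z)\cap J$ and decide whether $T(z)\subseteq J$.

\emph{The automaton.} Its main states are the pairs $(a,b)\in V_2\times V_2$. From $(a,b)$, it is to accept the stacks $\sigma$ with $\obs(\sigma a)\ne\obs(\sigma b)$. If $\rho(a)=\rho(b)$, it accepts nothing, which is correct by Lemma~\ref{lem:region}(a). Otherwise, put $Y=T(\rho(a))\cup T(\rho(b))$. By Lemma~\ref{lem:region}(d), it must accept $\sigma$ exactly when $\obs$ is not constant on $\sigma Y$.
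\begin{itemize}
\item Suppose that $Y$ contains some $y\notin J$, so that $y\in U$. Then $Y\ne\{y\}$: one of $\rho(a),\rho(b)$ differs from $y$, and $y$ is not inevitable from another node of $K$. We have $\obs(\sigma y)=\sigma y$, and by Lemma~\ref{lem:region}(b) no other element of $\sigma Y$ has this value. We let $(a,b)$ accept every stack.
\item Suppose that $Y\subseteq J$. On a symbol $\gamma$, the automaton may move to $(\gamma c,\gamma c')$ for any $c,c'\in V_1$ with $\rho(c),\rho(c')\in Y$. The state $(a,b)$ is final if $\obs(a)\ne\obs(b)$. This is easy to test. Since the nodes of $X$ are sinks, $\obs(a)$ is $\rho(a)$ if $a$ reaches $U$, and it is $\bot$ otherwise.
\end{itemize}
Correctness follows by induction on $|\sigma|$, because $\obs(\sigma\gamma\rho(c))=\obs(\sigma\gamma c)$.

Finally, configurations of height $0$ are not in $\cl(U)$. By Lemma~\ref{lem:chain}(c), $(\sigma\gamma,q)\in\cl(U)$ if and only if $(\gamma,q)\in W$, or $(\gamma,q)$ has successors $a,b$ such that $\sigma$ is accepted from $(a,b)$. This defines the moves on the first two input symbols.
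\end{proof}

\section{Least slices}\label{sec:slices}

We return to programs and add variables. There are global variables, and each procedure has its own local ones. Parameters and results are passed through globals. Each ordinary node \emph{defines} some visible variables and \emph{uses} some. An entry defines all locals of its procedure and uses nothing. In a context $\sigma$, a global $g$ denotes the location $g$, and a local $g$ denotes the location $(\sigma,g)$.

A configuration $c'$ is \emph{data dependent} on $c$ if some location is defined at $c$, is used at $c'$, and is not defined in the interior of some path from $c$ to $c'$ with at least one edge.

\begin{definition}[Strong slice]
A \emph{strong slice} is a set $S\supseteq U$ of configurations at ordinary nodes such that
\begin{itemize}
\item $S$ is strongly closed,
\item if $c'\in S$ is data dependent on $c$, then $c\in S$, and
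\item if $S$ meets the activation of a context $\sigma$ of $P$, then $(\sigma,e_P)\in S$.
\end{itemize}
\end{definition}

The last condition is the usual requirement~\cite{HRB} that a slice retains the invocations leading to its statements.

\begin{theorem}\label{thm:slice}
There is a least strong slice. A finite automaton recognizing it, and the set of nodes occurring in it, can be computed in time $O(md(k\log m+kd+d^2))$.
\end{theorem}

\subsection{Crucial observations}

Control and data dependence feed each other, and alternating between the two closures need not terminate in an infinite graph. Moreover, the condition that forces a branch into a closed set compares two paths. We replace it by rules with a \emph{single} premise, so that slicing becomes a reachability problem.

From now on, we delete from $H_P$ the edges leaving marked nodes. Chains are taken in $H_P$ with the criterion $M_P\cup X_P$. For each $z\in K_P$, let $\xi(z)$ be some exit reachable from $z$ in $H_P$, or $\bot$ if there is none. Put $\xi(\bot)=\bot$ and $\xi(v)=\xi(\rho(v))$. If $v$ reaches an exit, then $\xi(v)$ is an exit reachable from $v$.

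Strong slices exist, since all configurations at ordinary nodes form one. The live configurations of a strong slice again form a strong slice. Indeed, the first slice node after a live configuration lies on a path to $U$, and the other two conditions only add configurations that reach the slice. So we consider only slices $S$ consisting of live configurations. A node is \emph{active} in $\sigma$ if its cell meets $S$.

\begin{lemma}\label{lem:sliceobs}
Let $v$ be a node of $P$, and let $\sigma$ be a context of $P$.
\begin{enumerate}
\item[(a)] If $y$ is the first active node on $\chain(v)$, then $\obs_S(\sigma,v)$ lies in the cell of $y$.
\item[(b)] If $\chain(v)$ has no active node, then $\obs_S(\sigma,v)=\obs_S(\sigma,\xi(v))$. This value is $\bot$, or it is $(\sigma,e_P)$, or it lies outside the activation. It is $\bot$ if $v$ starts an infinite path of $H_P$.
\end{enumerate}
\end{lemma}

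\begin{proof}
We work in $G^\sigma$, where $\pi(S)$ is strongly closed. Marked nodes are active.

Suppose that some path of $H_P$ from $v$ has a first active node $y$. Then $y=\obs_{\pi(S)}(v)$, and $e_P$ is active. We claim that no path from $v$ reaches an exit without meeting an active node. Otherwise, its continuation could reach $y$ only through $e_P$, so $y=e_P$. As $e_P$ has no predecessor in $H_P$, we would get that $v=e_P$ is active, a contradiction. So $y$ is the first active node on every maximal path of $H_P$ from $v$. Since $S$ is live, $v$ reaches $M_P\cup X_P$. Hence $y$ is the first active node on $\chain(v)$, and we are in case (a).

Suppose that $v$ reaches no active node in $H_P$. Then we are in case (b), and $v$ has the same value of $\obs$ as every exit it reaches. If it reaches no exit, or starts an infinite path, then a maximal path avoids $\pi(S)$ and the value is $\bot$. Finally, a path from an exit can return to an active node of $P$ only through $e_P$, which is then active.
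\end{proof}

We use three kinds of \emph{facts} about a procedure $P$. Their meaning in a context $\sigma$ is as follows.
\begin{itemize}
\item $\Act(v)$ says that $v$ is active.
\item $\Sep(s,t)$, for an unordered pair of distinct $s,t\in X_P\cup\{\bot\}$, says that $\obs_S(\sigma,s)\ne\obs_S(\sigma,t)$.
\item $\Rel(v,g)$ says that some path from $(\sigma,v)$ ends at a configuration of $S$ that uses the location of $g$, and no earlier configuration on the path defines this location.
\end{itemize}

\begin{definition}[Reason]
Let $a,b$ be nodes of $P$ or $\bot$. The \emph{reasons} for $(a,b)$ are the facts $\Act(n)$ for the nodes $n$ lying on exactly one of $\chain(a)$ and $\chain(b)$, together with $\Sep(\xi(a),\xi(b))$ if $\xi(a)\ne\xi(b)$.
\end{definition}

\begin{lemma}\label{lem:reason}
If a reason for $(a,b)$ is true in $\sigma$, and neither $a$ nor $b$ is an active entry, then $\obs_S(\sigma,a)\ne\obs_S(\sigma,b)$.
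\end{lemma}

\begin{proof}
Suppose that an active node lies on $\chain(a)$ but not on $\chain(b)$. By Lemma~\ref{lem:chain}(a), the first active node $y$ on $\chain(a)$ is not on $\chain(b)$ either. Also $y\ne e_P$. By Lemma~\ref{lem:sliceobs}, $\obs_S(\sigma,a)$ lies in the cell of $y$ and $\obs_S(\sigma,b)$ does not. The case with $a,b$ exchanged is the same.

Otherwise, the true reason is $\Sep(\xi(a),\xi(b))$. Then $\rho(a)\ne\rho(b)$, so the chains are disjoint and neither has an active node. Apply Lemma~\ref{lem:sliceobs}(b).
\end{proof}

\subsection{Rules and complexity}

The \emph{initial facts} are $\Act(y)$ for all marked nodes $y$ in all contexts. The following \emph{local rules} keep the context.
\begin{enumerate}
\item[(L1)] $\Act(v)$ yields $\Act(e_P)$.
\item[(L2)] For an edge $(v,v')$ of $H_P$, each reason for $(v,v')$ yields $\Act(v)$.
\item[(L3)] For $z\in K_P$ starting an infinite path of $H_P$, each reason for $(z,\bot)$ yields $\Act(z)$.
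\item[(L4)] If $v$ uses $g$, then $\Act(v)$ yields $\Rel(v,g)$.
\item[(L5)] For an ordinary node $v$ with a successor $v'$ in the program, $\Rel(v',g)$ yields $\Act(v)$ if $v$ defines $g$, and it yields $\Rel(v,g)$ otherwise.
\item[(L6)] For a call $u$ and a local variable $g$, $\Rel(r_u(x),g)$ yields $\Rel(u,g)$.
\end{enumerate}
Let $u$ be a call with callee $P'$, and put $r_u(\bot)=\bot$. The \emph{downward rules} lead from $\sigma$ to $\sigma u$.
\begin{enumerate}
\item[(D1)] $\Act(u)$ yields $\Act(e_{P'})$.
\item[(D2)] Each reason for $(r_u(s),r_u(t))$ yields $\Sep(s,t)$.
\item[(D3)] For a global $g$, $\Rel(r_u(x),g)$ yields $\Rel(x,g)$.
\end{enumerate}
The \emph{upward rules} lead from $\sigma u$ to $\sigma$.
\begin{enumerate}
\item[(U1)] $\Act(e_{P'})$ yields $\Act(u)$.
\item[(U2)] For a global $g$, $\Rel(e_{P'},g)$ yields $\Rel(u,g)$.
\end{enumerate}
Let $S^*$ be the set of all $(\sigma,v)$ such that $v$ is ordinary and $\Act(v)$ is derived in $\sigma$.

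\begin{lemma}\label{lem:least}
The set $S^*$ is the least strong slice.
\end{lemma}

\begin{proof}
\emph{$S^*$ is contained in every slice.} Let $S$ be a strong slice of live configurations. The initial facts are true, and we check that the rules preserve truth. For (D2), this is Lemma~\ref{lem:reason}, as a return node is not an entry. For (L2), an inactive $v$ has the same value of $\obs_S$ as $v'$, so no reason for $(v,v')$ is true. For (L3), we have $\chain(z)=z$. An inactive $z$ thus has the value $\bot$ by Lemma~\ref{lem:sliceobs}(b), and again no reason is true. The other rules follow directly from the definitions of data dependence and of a slice. So $S^*\subseteq S$, and in particular $S^*$ is live.

\emph{Entries and data dependence.} By (L1), (D1), and (U1), the fact $\Act(v)$ is derived exactly when the cell of $v$ meets $S^*$. From now on, activity refers to $S^*$. The same rules give the condition on entries.

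For data dependence, follow a witnessing path backwards from the use. For a global variable, each edge corresponds to one of (L5), (D3), and (U2). For a local location $(\sigma,g)$, the path stays in the activation of $\sigma$, because it could re-enter only through a definition of that location. So (L5) and (L6) suffice.

\emph{$S^*$ is strongly closed.} We prove two statements by induction on $|\sigma|$:
\begin{enumerate}
\item[(i)] every $(\sigma,v)$ satisfies the condition of strong closedness, so $\obs_{S^*}(\sigma,v)$ is defined;
\item[(ii)] if no reason for $(a,b)$ is derived in $\sigma$, then $\obs_{S^*}(\sigma,a)=\obs_{S^*}(\sigma,b)$.
\end{enumerate}
The hypothesis for the caller gives (i) for the exits. Together with (D2), it also gives $\obs_{S^*}(\sigma,s)=\obs_{S^*}(\sigma,t)$ whenever $\Sep(s,t)$ is not derived. For main, both statements are void.

We define a prospective value $o(v)$. If $\chain(v)$ has a first active node $y$, then $o(v)$ is $(\sigma,y)$ for ordinary $y$, and it is $(\sigma y,e_{P'})$ if $y$ calls $P'$. Otherwise, $o(v)=\obs_{S^*}(\sigma,\xi(v))$. Active nodes have nonempty chains because $S^*$ is live. So $o$ equals $\obs_{S^*}$ on active nodes and on exits.

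If no reason for $(a,b)$ is derived, then $o(a)=o(b)$. Indeed, the two chains have the same active nodes in the same order. If there are none, then $\xi(a)$ and $\xi(b)$ have the same value. By (L2), the function $o$ is therefore constant along edges of $H_P$ that leave inactive nodes.

Take a maximal path from $(\sigma,v)$ and project it to $H_P$ until it first reaches an active node or an exit. Before that point, it avoids $S^*$.
\begin{itemize}
\item If it reaches such a node $y$, then $o(v)=o(y)=\obs_{S^*}(\sigma,y)$.
\item If it does not and the projection is finite, the projection ends in an unmarked sink that is not an exit. This node has an empty chain, so $o(v)=\bot$.
\item If the projection is infinite, then either $\chain(v)$ is empty, or the projection contains the inactive node $z=\rho(v)$. In the latter case $o(z)=o(\bot)$ by (L3). Again $o(v)=\bot$.
\end{itemize}
So if $o(v)\ne\bot$, every maximal path first meets $S^*$ at $o(v)$. If $o(v)=\bot$, no path meets $S^*$. This proves (i) with $\obs_{S^*}(\sigma,v)=o(v)$, and (ii) follows.
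\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slice}]
It remains to compute $S^*$. The chains of $H_P$ are the paths to the roots in a forest. The parent of a node that is not a root is the nearest common ancestor of its successors. We build this forest in the order in which Lemma~\ref{lem:finite} fills the classes, and we keep pointers to the $2^j$-th ancestors. This takes time $O(m\log m)$.

For each $v$ and $j\le\log_2m$, add an auxiliary fact saying that one of the first $2^j$ nodes of $\chain(v)$ is active. For $j=0$ it is $\Act(v)$, and for $j>0$ it is yielded by the facts for its two halves. The nodes lying on exactly one of two chains form two initial segments, which are covered by $O(\log m)$ auxiliary facts. For each of the $O(mk)$ pairs in (L2), (L3), and (D2), add one more fact saying that the pair has a reason. We obtain $O(m(k\log m+d))$ rules, of which $O(m(k+d))$ are downward.

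Next we add summary rules~\cite{HRB,RHSR}. Each procedure has at most $d+1$ premises of upward rules. From each of them we search backwards along local and summary rules. Whenever a search reaches the conclusion of a downward rule of a call $u$, we add a summary rule in the caller. It leads from the premise of that downward rule to the conclusion of the upward rule of $u$. The searches in the caller are then continued along the new rule. There are $O(m(k+d)d)$ summary rules, and each rule is examined by at most $d+1$ searches. This gives the stated time bound.

Let $F$ be the set of facts reachable from the initial facts by local, summary, and upward rules. Each of them is derived in every context of its procedure. Cut any derivation at a point where its context is shortest, and replace matching downward and upward steps by summaries. This shows that a fact is derived in $\sigma$ if and only if it is reachable from $F$ by local, summary, and downward rules whose calls spell a suffix of $\sigma$. The rule graph is thus a finite automaton that decides which configurations belong to $S^*$. One search from $F$ lists the nodes that occur in $S^*$.
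\end{proof}

\subsection{Weak slices}

A set $S$ is \emph{weakly closed}~\cite{Danicic} if all paths from any one node that meet $S$ have the same first node in $S$. Using this condition in the definition of a slice gives \emph{weak slices}, which need not preserve non-termination.

\begin{corollary}\label{cor:weak}
The least weak slice can be computed within $2^k$ times the bound of Theorem~\ref{thm:slice}.
\end{corollary}

\begin{proof}
Dead configurations do not affect the least weak slice, so we remove them. For each $L\subseteq X_P$, make a copy $(P,L)$ containing the nodes that reach $M_P\cup L$ in $H_P$. A call $u$ in this copy calls $(P',L')$, where $L'$ is the set of exits $x$ whose return node $r_u(x)$ is retained. The new inlined graph is the live part of the old one. In it, $\obs_S(c)$ is defined and differs from $\bot$ for every configuration $c$ and every weakly closed $S\supseteq U$.

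Now let $\chain(v)$ list the nodes lying on all paths of $H_P$ from $v$ to $M_P\cup X_P$, and let $\rho(v)$ be its last node. These are postdominator chains, computable in time $O(m\log m)$ for each layer of copies~\cite{LT}. Define $\xi$ as before and drop rule (L3).

Lemma~\ref{lem:sliceobs} holds without its last sentence. To see this, let $y$ be the first active node on some path from $v$. Suppose that a path from $v$ to $M_P\cup X_P$ has another first active node, or none. As all exits are live, this path lifts and extends to a path that first meets $S$ outside the cell of $y$, a contradiction. If $v$ reaches no active node, it reaches $\xi(v)$ and shares its value of $\obs_S$.

The proofs of Lemmas~\ref{lem:reason} and~\ref{lem:least} now apply. Of the three final cases in the latter proof, only the first is needed, because weak closedness concerns only paths that meet the slice.
\end{proof}

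\section{Conclusion}\label{sec:conclusion}

\begin{table}[ht]
\centering
\caption{The results, for programs of size $m$ with at most $k$ exits and $d$ visible variables per procedure}
\label{tab:all}
\begin{tabular}{lll}
\toprule
problem & model & complexity\\
\midrule
NTSCD, DOD & recursive programs & PSPACE-complete\\
strong control closure & recursive programs & $O(m\log k)$\\
strong control closure & pushdown systems & polynomial\\
least strong slice & recursive programs & $O(md(k\log m+kd+d^2))$\\
least weak slice & recursive programs & $O(2^kmd(k\log m+kd+d^2))$\\
\bottomrule
\end{tabular}
\end{table}

On finite graphs, dependence relations and control closures are two routes to the same slices. In recursive programs with exceptions, the relations are PSPACE-complete, while closures and least slices remain efficiently computable with full context sensitivity (Table~\ref{tab:all}). Our results are theoretical, and the algorithms have not been implemented. We leave open whether the factor $2^k$ for weak slices can be made polynomial.

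\end{document}
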